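\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\bx}{box}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Poset Dimension and Boxicity via the Affine Plane]{Poset Dimension and Boxicity\\ via the Affine Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A poset has \emph{dimension} at most $d$ if it is an intersection of $d$ total orders. A graph has \emph{boxicity} at most $d$ if it records the intersections among some axis-parallel boxes in $\mathbb{R}^d$. Scott and Wood bounded both parameters by $\Delta\log^{1+o(1)}\Delta$, where $\Delta$ is the maximum degree of the graph, or of the comparability graph of the poset. Groenland, Montgomery, Nenadov and Sauermann recently obtained the optimal bound $O(\Delta\log\Delta)$. We give a simpler proof, which also yields $O(\Delta\log\Delta)$. It rests on a single counting argument in a finite affine plane, and needs neither random orders nor the Lov\'asz Local Lemma.
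\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Poset Dimension and Degree}

For a poset $P$, the least $d$ such that $P$ is an intersection of $d$ total orders is called its \emph{dimension}, $\dim(P)$. Write $\dim(\Delta)$ for the largest value of $\dim(P)$ when each element of $P$ is comparable with at most $\Delta$ others. (Posets and graphs are finite here, and $\log$ has base $e$.)

F\"uredi and Kahn~\cite{FK86} showed that $\dim(\Delta)\leq O(\Delta\log^2\Delta)$, while Erd\H{o}s, Kierstead and Trotter~\cite{EKT91} showed that $\dim(\Delta)\geq\Omega(\Delta\log\Delta)$. The main theorem of Scott and Wood~\cite{SW20} nearly closed this gap:
\begin{equation}
\label{SWdim}
\dim(\Delta)\leq(360+o(1))\,\Delta\log(\Delta)\,(2e)^{\sqrt{\log\log\Delta}}\log\log\Delta .
\end{equation}
Groenland, Montgomery, Nenadov and Sauermann~\cite{GMNS26} then closed it, by proving that $\dim(\Delta)\leq 50\Delta\log\Delta$ for $\Delta\geq5$. Theirs is also the simplest earlier proof of \eqref{SWdim} that we know.

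The purpose of this note is to give a simpler one. We prove from first principles that
\begin{equation}
\label{dimeqn}
\dim(\Delta)\leq(30+o(1))\,\Delta\log\Delta ,
\end{equation}
which implies \eqref{SWdim}. Theorem~\ref{main} gives a bound for every $\Delta$.

\subsection{Boxicity and Degree}

A \emph{box} in $\mathbb{R}^d$ is a product of $d$ closed intervals. The \emph{boxicity} $\bx(G)$ of a graph $G$ is the least $d$ for which the vertices can be assigned boxes in $\mathbb{R}^d$ so that two vertices are adjacent exactly when their boxes meet. Write $\bx(\Delta)$ for the largest boxicity among graphs of maximum degree at most $\Delta$. Adiga, Bhowmick and Chandran~\cite{ABC11} showed that $\bx(\Delta)$ and $\dim(\Delta)$ have the same order of growth, and Scott and Wood derived \eqref{SWdim} from the same bound on $\bx(\Delta)$ with $180$ in place of $360$. Our argument treats the two parameters together, and gives
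\begin{equation}
\label{boxeqn}
\bx(\Delta)\leq(30+o(1))\,\Delta\log\Delta .
\end{equation}

\subsection{Related Work}

The proof in \cite{SW20} combines two applications of the Lov\'asz Local Lemma with a construction of suitable permutations due to Hajnal. The proof in \cite{GMNS26}, which is the closest to ours, has two probabilistic stages. First, averaging over random orders produces $O(\Delta\log\Delta)$ orders of about $\Delta^5$ colours such that, for almost every set of $\Delta$ colours, each colour precedes the rest of that set in some order. Second, the Local Lemma produces a colouring that maps every neighbourhood injectively into one of these sets. Majumder and Mathew~\cite{MM26} use the same two stages to bound boxicity in terms of degeneracy and maximum degree.

From \cite{GMNS26} we take the plan of using polynomially many colours, assigned so that each neighbourhood can be separated from \emph{every} colour. What is new is that the first stage can be dropped. Our colours are the points of an affine plane of order $O(\Delta)$, and our orders come from the lines in $m=O(\log\Delta)$ fixed directions. A neighbourhood can then fail in only two ways: two of its elements receive the same point, or $m$ of them lie on concurrent lines, one in each direction. These configurations are so easy to count that the second stage can be done by hand.

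The remaining ingredients are known. The method of counting is due to Rosenfeld~\cite{Rosenfeld20}, and was developed as a general alternative to the Local Lemma by Wanless and Wood~\cite{WW22}; we phrase its induction as an extremal choice. Our system of lines is a special case of the superimposed codes of Kautz and Singleton~\cite{KS64}. Inan, Kairouz, Wootters and \"Ozg\"ur~\cite{IKWO19} used these codes, with logarithmically many evaluation points, for group testing with a random defective set. Finally, the device of ordering each colour class both forwards and backwards appears in \cite{SW20,GMNS26}.

%%%%%%%%%%%%%%%%%%%%%%
\section{Tools}

Write $[n]$ for $\{1,\dots,n\}$. Let $\cS$ be a family of subsets of a set $V$. Functions $f_1,\dots,f_d\colon V\to\mathbb{R}$ \emph{separate} $\cS$ if for each $S\in\cS$ and $x\in V\setminus S$ there is $j\in[d]$ such that $f_j(x)>f_j(z)$ for all $z\in S$.

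The following reduction is standard. Part (a) uses the intervals of Chandran, Francis and Sivadasan~\cite{CFS10}, and part (b) is due to F\"uredi and Kahn~\cite{FK86}.

\begin{lem}
\label{reduction}
Suppose that $d\geq1$ functions separate a family $\{S_v:v\in V\}$.
\begin{enumerate}
\item[(a)] If $G$ is a graph on $V$ and $S_v=N_G(v)\cup\{v\}$ for all $v$, then $\bx(G)\leq d$.
\item[(b)] If $P$ is a poset on $V$ and $S_v=\{z:z\preceq_P v\}$ for all $v$, then $\dim(P)\leq d$.
\end{enumerate}
\end{lem}

\begin{proof}
Call the functions $f_1,\dots,f_d$, and let $F_j(v):=\max\{f_j(z):z\in S_v\}$. Then $f_j(v)\leq F_j(v)$, and whenever $x\notin S_v$ we have $F_j(v)<f_j(x)$ for some $j$.

(a) Give $v$ the box $\prod_j[f_j(v),F_j(v)]$. If $x$ and $v$ are adjacent, then for each $j$ their $j$-th intervals both contain $\max\{f_j(x),f_j(v)\}$. If they are distinct and non-adjacent, then $F_j(v)<f_j(x)$ for some $j$, so their boxes are disjoint.

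(b) For each $j$, sort $V$ by increasing $F_j$, breaking ties by a fixed linear extension of $P$. If $x\prec_P v$ then $S_x\subseteq S_v$, so $x$ precedes $v$ in all $d$ orders. If $x\not\preceq_P v$ then $F_j(v)<f_j(x)\leq F_j(x)$ for some $j$, so $v$ precedes $x$ in the $j$-th order.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Bounded Degree}

Fix an integer $k\geq2$ and a prime power $q\geq4k$. Let $m$ be the least positive integer with
\begin{equation}
\label{mdef}
3^m\geq 4mq^2 .
\end{equation}
Since $q\geq8$ we have $3^q\geq4q^3$, so $m\leq q$. Choose distinct slopes $s_1,\dots,s_m\in\F_q$, and call a line of slope $s_i$ in the plane $\F_q^2$ an \emph{$i$-line}. For each $i\in[m]$, the $i$-lines partition the plane into $q$ sets of $q$ points. Lines of different slopes share exactly one point.

All the work is in the next lemma.

\begin{lem}
\label{plane}
Let $\cS$ be a family of subsets of a finite set $V$, where each set has at most $k$ elements and each element is in at most $k$ sets. Then there is a map $p\colon V\to\F_q^2$ such that, for every $S\in\cS$ and $c\in\F_q^2$, there is $i\in[m]$ for which the $i$-line through $c$ contains $p(z)$ for at most one $z\in S$.
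\end{lem}

\begin{proof}
Let $A\subseteq V$. Call a map $p\colon A\to\F_q^2$ \emph{good} if, for every $S\in\cS$, the set $S\cap A$ contains neither of the following:
\begin{itemize}
\item a \emph{collision}: distinct elements $x,y$ with $p(x)=p(y)$;
\item a \emph{star}: a sequence of distinct elements $x_1,\dots,x_m$ such that, for some point $c$, each $p(x_i)$ is on the $i$-line through $c$.
\end{itemize}
Restrictions of good maps are good.

Any good map on $V$ satisfies the lemma. Indeed, suppose that for every $i\in[m]$, two elements of $S$ are mapped to the $i$-line through $c$. They do not collide, so one of them, say $x_i$, is not mapped to $c$. These $m$ lines meet only at $c$, so $x_1,\dots,x_m$ are distinct and form a star.

It remains to find a good map on $V$. Let $g(A)$ be the number of good maps on $A$, and let $\beta:=\frac34q^2$. Choose $A\subseteq V$ to maximise $g(A)/\beta^{|A|}$. Then $g(A)>0$, since $g(\emptyset)=1$. So it suffices to show that $A=V$.

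Suppose that $v\in V\setminus A$, and consider the $q^2g(A)$ maps on $A\cup\{v\}$ whose restriction to $A$ is good. In these maps, every collision or star involves $v$. Fewer than $k^2\leq\frac1{16}q^2$ elements of $A$ share a set with $v$, so fewer than $\frac1{16}q^2g(A)$ of the maps have a collision.

To specify one of the maps that has a star, we make three choices.
\begin{itemize}
\item The sequence $x_1,\dots,x_m$. Pick a set containing $v$, the position of $v$ in the sequence, and the other $m-1$ terms. There are at most $mk^m$ ways.
\item The points $p(x_1),\dots,p(x_m)$. Pick $c$, and then a point on each of the $m$ lines through $c$. There are at most $q^{m+2}$ ways.
\item The rest of the map. This is a good map on $A\setminus\{x_1,\dots,x_m\}$, which has $|A|-(m-1)$ elements. By the choice of $A$, there are at most $g(A)/\beta^{m-1}$ ways.
\end{itemize}
Since $kq/\beta\leq\frac13$, by \eqref{mdef} the number of these maps is at most
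\begin{equation*}
mq^2\Bigl(\frac{kq}{\beta}\Bigr)^{m}\beta\,g(A)
\leq\frac{mq^2}{3^m}\,\beta\,g(A)
\leq\tfrac14\beta\,g(A)
=\tfrac3{16}q^2g(A).
\end{equation*}
Hence $g(A\cup\{v\})>\bigl(1-\frac1{16}-\frac3{16}\bigr)q^2g(A)=\beta\,g(A)$, contrary to the choice of $A$.
\end{proof}

The main result follows by taking two functions for each line.

\begin{thm}
\label{main}
Let $\Delta\geq1$, let $q\geq4(\Delta+1)$ be a prime power, and let $m$ be the least positive integer satisfying \eqref{mdef}. Then
\begin{equation*}
\bx(\Delta)\leq2mq\qquad\text{and}\qquad\dim(\Delta)\leq2mq .
\end{equation*}
In particular, both are at most $(30+o(1))\,\Delta\log\Delta$ as $\Delta\to\infty$.
\end{thm}

\begin{proof}
Take a graph of maximum degree at most $\Delta$, or a poset whose comparability graph has maximum degree at most $\Delta$, on the set $V=[n]$. Let $\cS$ be the corresponding family in Lemma~\ref{reduction}. Then Lemma~\ref{plane} applies with $k:=\Delta+1$, and gives a map $p$. For each $i\in[m]$ and each $i$-line $L$, define two functions on $V$ by
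\begin{equation*}
\bigl(f_L(x),f'_L(x)\bigr):=
\begin{cases}
(x,\;n+1-x)&\text{if }p(x)\in L,\\
(0,\;0)&\text{otherwise.}
\end{cases}
\end{equation*}

By Lemma~\ref{reduction}, it suffices to show that these $2mq$ functions separate $\cS$. Let $S\in\cS$ and $x\in V\setminus S$. By Lemma~\ref{plane}, one of our lines $L$ through $p(x)$ contains $p(z)$ for at most one $z\in S$. Both $f_L$ and $f'_L$ are positive at $x$, and vanish on $S$ except at $z$. If there is no such $z$ then either function works. Otherwise, $f_L$ works if $z<x$, and $f'_L$ works if $z>x$.

For the last claim, the minimality of $m$ gives $3^{m-1}<4mq^2$, so $m\leq(2+o(1))\log_3q$. Let $q$ be the power of $2$ with $4k\leq q<8k$. Then $2mq\leq\bigl(\frac{32}{\log3}+o(1)\bigr)\Delta\log\Delta$, and $\frac{32}{\log 3}<30$.
\end{proof}

This proves \eqref{dimeqn} and \eqref{boxeqn}. By the prime number theorem one may instead take a prime $q=(4+o(1))\Delta$, which replaces $30$ by $15$.

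%%%%%%%%%%%%%%%%%%%%%%
\section{Open Problems}

We leave two questions unanswered.
\begin{itemize}
\item Do $\dim(\Delta)/(\Delta\log\Delta)$ and $\bx(\Delta)/(\Delta\log\Delta)$ converge, and if so, to what?
\item Can an explicit code also simplify the proof in \cite{MM26} that $r$-degenerate graphs of maximum degree $\Delta$ have boxicity $O(r\log\Delta)$?
\end{itemize}

\end{document}
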